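\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem*{cor*}{Corollary}
\newtheorem*{rem*}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\artanh}{artanh}

\title{Painlev\'e II, Airy Functions and the Yablonskii--Vorob'ev Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The roots of the Yablonskii--Vorob'ev polynomials are the poles of the rational solutions of
Painlev\'e II. After rescaling they are known to fill a curvilinear triangle $T$ as the degree tends to infinity.
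We prove that, for every $n$, all roots of the $n$-th polynomial lie inside $(n+\frac12)^{2/3}\,T$,
and that they are indexed by the points of a triangular array.
The proof combines a gluing of Airy functions with a length-area inequality.
\end{abstract}

\section{Introduction}
The subject of this paper is the position of the poles of the rational solutions of Painlev\'e II (P-II),
\begin{equation*}
u''=2u^3+xu+n \, , \qquad x\in\C \; .
\end{equation*}
For each integer $n\geq1$ there is one rational solution, $u_n=\frac{d}{dx}\log (Q_{n-1}/Q_n)$.
Here $Q_n$ is the Yablonskii--Vorob'ev polynomial, of degree $n(n+1)/2$.

Clarkson and Mansfield \cite{CM} plotted the roots of $Q_n$, found a very regular triangular array, and raised
the problem of explaining it analytically. The explanations given so far are asymptotic.
Buckingham and Miller \cite{BM1,BM2} and Bertola and Bothner \cite{BB} identified a curvilinear triangle $T$ in which
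the rescaled roots become dense as $n\to\infty$; any fixed neighbourhood of $\overline T$ contains all of them
if $n$ is large enough. Bertola, Chavez-Heredia and Grava \cite{BCG} derived asymptotic quantization conditions for the roots.
For arbitrary $n$ there is the bound of Kametaka \cite{Ka} on their modulus, which has the right order $n^{2/3}$ but not the right constant.

The plots suggest an exact statement: \textit{no root ever leaves the triangle}. To our knowledge this has remained open.
It is delicate, because the rescaled roots accumulate on the whole boundary of $T$.
At a corner they converge to the poles of the tritronqu\'ee solution of Painlev\'e I \cite{BM2}, so that
the statement is a counterpart, at finite $n$, of Dubrovin's conjecture, proven by Costin, Huang and Tanveer \cite{CHT}.
We prove it here, without using any of these asymptotic results.

The argument has three ingredients.
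\begin{itemize}
\item[I] Each root of $Q_n$ determines a meromorphic function which covers the sphere and is ramified only over $0,1,\infty$.
Indexing poles of Painlev\'e transcendents by such coverings, through Nevanlinna's theory \cite{Ne}, is a technique of
Masoero \cite{Ma} for Painlev\'e I and of Masoero and Roffelsen \cite{MR} for Painlev\'e IV.

\item[II] We construct all these coverings by gluing six ratios of Airy functions on a flat surface. The gluing is quasiconformal,
as for example in \cite{BE}. The point is that its total distortion is less than an explicit constant, which does not depend on $n$.

\item[III] Flat surfaces correspond to points of $T$. We show that a quasiconformal deformation needs a definite amount of distortion
to move such a point to the boundary of $T$, and this amount is larger than the one in II. The tool is a length-area inequality in the
spirit of the heights theorem \cite{MS}; see \cite{GW} for quadratic differentials with poles of higher order.
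\end{itemize}

The results are the following. They hold for every $n\geq 1$.
\begin{itemize}
\item[I] All roots of $Q_n$, and all poles of $u_n$, lie in the open triangle $(n+\frac12)^{2/3}\,T$ (Theorem \ref{thm:main} and its Corollary).
In particular they satisfy
\begin{equation*}
|x|<3\cdot 2^{-1/3}\left(n+\tfrac12\right)^{2/3} \; .
\end{equation*}
By the density result recalled above, neither the triangle nor the constant can be reduced.
\item[II] The roots of $Q_n$ are in a natural bijection with the triples of non-negative integers $(k_0,k_1,k_2)$ such that $k_0+k_1+k_2=n-1$.
The bijection respects the symmetries of the triangle (Theorem \ref{thm:main}).
\end{itemize}

Sections 2 and 3 are preparatory: they describe the polynomials, the triangle and the covering attached to a root.
Section 4 introduces the flat surfaces and their deformations, and Section 5 contains the length-area estimate.
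In Section 6 we glue the Airy functions. The main theorem is proven in Section 7.

\section{The Polynomials and the Triangle}
The Yablonskii--Vorob'ev polynomials are defined by $Q_0=1$, $Q_1=x$ and
\begin{equation*}
Q_{n+1}Q_{n-1}=xQ_n^2-4\left(Q_nQ_n''-Q_n'^2\right) \; .
\end{equation*}
We need only their degree and the formula of Kajiwara and Ohta \cite{KO}. Put
\begin{equation*}
\theta(z)=xz-\tfrac43 z^3 \, , \qquad e^{\theta(z)}=\sum_{k\geq0}p_k(x)z^k \, , \qquad p_k=0 \mbox{ for } k<0 \; .
\end{equation*}
Then, for a non-zero constant $c_n$,
\begin{equation}\label{eq:KO}
Q_n(x)=c_n\det\big(p_{2j-1-i}(x)\big)_{0\leq i\leq n-1,\;1\leq j\leq n} \; .
\end{equation}
Throughout the paper $\omega=e^{2\pi i/3}$.

The triangle is defined by the function
\begin{equation*}
I(p)=p+\frac{p^3}{3(1-p^2)}-\artanh p \, , \qquad p\neq\pm1 \; ,
\end{equation*}
whose real part is single-valued and odd. We let
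\begin{equation}\label{eq:Gamma}
\Gamma=\left\lbrace -2w^2-\frac1w \; : \; w\in\C^*, \ \re I(p)=0 \mbox{ for } p^2=1-\frac1{4w^3}\right\rbrace \; .
\end{equation}
This is the curve of \cite{BM1,BB}; the parameter $a$ of \cite{BB} is $-1/(2w)$.
It is invariant under $x\mapsto\omega x$ and $x\mapsto\bar x$. We include a proof of the properties that we use.

\begin{lem}\label{lem:triangle}
The set $\Gamma$ contains a Jordan curve with three corners $-3\cdot2^{-1/3}\omega^j$. Its interior $T$ contains $0$,
is star-shaped with respect to $0$, and lies in the disc $|x|<3\cdot2^{-1/3}$.
\begin{proof}
For $x=-2w^2-1/w$ and $Z=p+\frac{p}{2(1-p^2)}$ one computes
\begin{equation*}
x^3=-\frac{(3-2p^2)^3}{2(1-p^2)^2} \, , \qquad I=\tfrac23Z-\artanh p \, , \qquad
dI=\frac{2p^4\,dp}{3(1-p^2)^2}=Z\,d\log x \; .
\end{equation*}
In the open first quadrant $\im Z>0$. There $\re\artanh p>0$, so $\re I=0$ implies $\re Z>0$.

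Follow the level curve $\re I=0$ which leaves $p=0$ in the direction $e^{3\pi i/10}$, starting with $x=-3\cdot 2^{-1/3}$.
Along it $dI=-i\,ds$ with $ds>0$, so $d\log x=-i\,ds/Z$. Hence $|x|$ and $\arg x$ strictly decrease as long as $p$ stays in the open quadrant.
In particular the curve does not approach $1$ or $\infty$ and does not return to $0$. So it ends at a point $p_1\neq0$ of one of the axes.

The imaginary axis is itself a level curve $\re I=0$, regular away from $0$, so $p_1>0$. Since $I>0$ on $(0,1)$ we have $p_1>1$.
Then $Z(p_1)>0$, that is $p_1^2>3/2$. The arguments of $3-2p^2$ and of $1-p^2$ have both changed by $-\pi$, so $\arg x$ has
decreased from $\pi$ to $2\pi/3$. The six images of this arc under the symmetries of $\Gamma$ form the required curve.
\end{proof}
\end{lem}

\section{Roots and Coverings of the Sphere}
A root of $Q_n$ is a value of $x$ for which a diagonal Pad\'e approximant of $e^{2\theta}$ is more accurate than expected.
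This is closely related to the Hankel determinant identity of \cite{BB}.

\begin{lem}\label{lem:pade}
We have $Q_n(x)=0$ if and only if there is a polynomial $P\neq0$ of degree at most $n-1$ such that
\begin{equation}\label{eq:pade}
P(z)e^{\theta(z)}-P(-z)e^{-\theta(z)}=O(z^{2n+1}) \, , \qquad z\to0 \; .
\end{equation}
In this case $P$ is unique up to a factor. The function
\begin{equation*}
f_x(z)=\frac{P(z)}{P(-z)}\,e^{2\theta(z)}
\end{equation*}
takes the value $1$ at the origin with multiplicity $2n+1$, and is locally univalent elsewhere.
\begin{proof}
Condition (\ref{eq:pade}) says that the coefficients of $z,z^3,\dots,z^{2n-1}$ in $Pe^\theta$ vanish. This is a linear
system for $P$ whose determinant is the one in (\ref{eq:KO}).

For any polynomial $P\neq0$ put $\psi=Pe^\theta$ and $\tilde\psi(z)=\psi(-z)$. Then
\begin{equation}\label{eq:wronskian}
W=\psi'\tilde\psi-\psi\tilde\psi' \quad \mbox{is a polynomial of degree } 2\deg P+2 \; .
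\end{equation}
If (\ref{eq:pade}) holds, then $W=(\psi-\tilde\psi)'\tilde\psi-(\psi-\tilde\psi)\tilde\psi'$ is $O(z^{2n})$, and it is $O(z^{2n+1})$ if $P(0)=0$.
Therefore $\deg P=n-1$, $P(0)\neq0$ and $W=cz^{2n}$. Since every non-zero solution has degree exactly $n-1$, the solutions form a line.
The last assertion follows from $f_x'=W/\tilde\psi^2$ and $(1/f_x)'=-W/\psi^2$.
\end{proof}
\end{lem}

The half-line $[1,+\infty)$ thus has $2n+1$ maximal lifts by $f_x$ which start at the origin. We use them to label the roots.

\begin{Def}\label{def:indices}
Let $x$ be a root of $Q_n$. For $j=0,2,4$ let $k_j(x)+1$ be the number of these lifts which tend to infinity
in the direction $-e^{i\pi j/3}$. We read $j$ modulo $3$, and call $k_0(x),k_1(x),k_2(x)$ the indices of $x$.
\end{Def}

\section{Flat Surfaces}
Fix $m>0$ and a triple $\ell=(\ell_0,\ell_1,\ell_2)$ of positive numbers with sum $\pi m$. Put $\ell_{j+3}=\ell_j$ for $j\in\Z_6$.

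Consider a plane metric graph made of a hexagon and of six infinite rays, one pointing outwards from each vertex.
The sides $s_0,\dots,s_5$ of the hexagon are in counterclockwise order and $s_j$ has length $\ell_j$.
We glue isometrically a Euclidean half-plane $D_j$ along the line formed by $s_j$ and the two adjacent rays,
and a half-infinite cylinder $D_*$ of circumference $2\pi m$ along the hexagon.
The result is a flat surface $S=S(\ell)$ with cone angle $3\pi$ at the six vertices. We call $D_0,\dots,D_5,D_*$ its \textit{faces}.

Let $U$ be the distance from the graph. Each face has a \textit{natural coordinate} $\xi=U+iV$, defined up to an imaginary constant.
Across an edge it continues as the negative of a natural coordinate of the other face.
These coordinates make $S$ a Riemann surface with two punctures.
\begin{itemize}
\item At a vertex, where we take $\xi=0$, a local coordinate is $\varphi=(3\xi/2)^{2/3}$. The three faces are sectors of opening $2\pi/3$ in the $\varphi$-plane.
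\item At the end of the cylinder a local coordinate is $e^{-\xi/m}$.
\item Since $\sum_{j\in\Z_6}(-1)^j\ell_j=0$, the constants can be chosen so that the functions $(-1)^j\xi$ on $D_j$ agree along the rays.
They form one holomorphic function $\zeta$, and $\zeta^{-1/3}$ is a local coordinate at the outer end.
\end{itemize}
The surface has a holomorphic involution $\sigma$, which maps $D_j$ to $D_{j+3}$ and rotates the cylinder by half a turn.
We fix the remaining constant in $\zeta$ by requiring $\zeta\circ\sigma=-\zeta$.

\begin{Def}
A deformation of $S$ is a $\sigma$-invariant Beltrami coefficient $\mu$ with compact support and $\|\mu\|_\infty<1$. Its distortion is
\begin{equation*}
\E(\mu)=\int_S\frac{|\mu|^2}{1-|\mu|^2}\,dA \; ,
\end{equation*}
where $dA$ is the flat area.
\end{Def}

By the measurable Riemann mapping theorem \cite{Ah} there is a quasiconformal homeomorphism $z:S\to\C^*$ with coefficient $\mu$,
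which sends the end of the cylinder to $0$. It is unique up to a factor and satisfies $z\circ\sigma=-z$.
Near infinity $\zeta$ is an odd meromorphic function of $z$ with a triple pole. We fix the factor by requiring that
\begin{equation}\label{eq:xdef}
\zeta=-\tfrac43z^3+xz+O(1/z) \; ,
\end{equation}
and that $D_0$ contain the large negative values of $z$. Then the central direction of $D_j$ is $-e^{i\pi j/3}$.
Formula (\ref{eq:xdef}) defines a complex number $x=x(\ell,\mu)$.

\begin{lem}\label{lem:continuity}
The functions $t\mapsto x(\ell,t\mu)$, $0\leq t\leq1$, and $\ell\mapsto x(\ell,0)$ are continuous.
If $\ell_0=\ell_1=\ell_2$ then $x(\ell,0)=0$.
\begin{proof}
Normalized quasiconformal maps depend continuously on their coefficient in $L^\infty$ \cite{Ah}. If all coefficients vanish on a fixed neighbourhood of the outer end,
the Laurent coefficients in (\ref{eq:xdef}) are continuous as well. This gives the first assertion.

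Let $\ell'=\ell+\delta$ with $\delta$ small and $\delta_0+\delta_1+\delta_2=0$. Map the graph of $S(\ell)$ to that of $S(\ell')$ by a $\sigma$-equivariant piecewise linear
map with slopes $1+O(|\delta|)$. Take it affine on each side, and on the ray between $D_j$ and $D_{j+1}$ let it add $\delta_{j+2}$ to the distance from the hexagon,
when that distance exceeds $1$. In suitable natural coordinates this map is the identity outside a compact part of the boundary of each face, because $\delta_j+\delta_{j+1}+\delta_{j+2}=0$.
Interpolate it linearly with the identity in the region $0\leq U\leq1$. We obtain a homeomorphism $S(\ell)\to S(\ell')$ which preserves $\zeta$ near the outer end.
Its coefficient $\mu'$ is $O(|\delta|)$ and is supported in a fixed compact set. Hence $x(\ell',0)=x(\ell,\mu')\to x(\ell,0)$ as $\delta\to0$.

If the $\ell_j$ are equal, the symmetry $D_j\to D_{j+2}$ preserves $\zeta$ and acts as $z\mapsto\omega z$. So $x=0$.
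\end{proof}
\end{lem}

\section{A Length-Area Estimate}
Here we show that a deformation of small distortion keeps $x(\ell,\mu)$ inside the triangle.
The reason is that a point of the boundary carries a flat structure of the same kind as $S$, in which only two vertices have odd valence.
In this section a prime marks the objects which belong to this second structure.

\begin{lem}\label{lem:boundary}
Let $x\in m^{2/3}\,\Gamma$. There are a holomorphic quadratic differential $q$ on $\C^*$ and an even, locally Lipschitz function $U'\geq0$ with the following properties.
\begin{itemize}
\item[(i)] Exactly two zeros of $q$ have odd order.
\item[(ii)] The set $\{U'=0\}$ is a graph with no free ends. Its complement has seven components $D_0',\dots,D_5',D_*'$, called faces.
Each of them is a half-plane or a half-cylinder in a coordinate $\xi'=U'+iV'$ with $(d\xi')^2=q$.
\item[(iii)] The face $D_*'$ is bounded and contains a punctured neighbourhood of $0$, where $\xi'+m\log z$ is holomorphic at $0$.
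Near infinity there is a holomorphic function $\zeta'=\theta+O(1/z)$ such that $\re\zeta'=(-1)^jU'$ on $D_j'$.
There $D_j'$ is asymptotic to the sector of opening $\pi/3$ around the direction $-e^{i\pi j/3}$.
\item[(iv)] The two sides of every edge belong to different faces.
\end{itemize}
\begin{proof}
By (\ref{eq:Gamma}) we have $x=-2w^2-m/w$, with $\re I(p)=0$ for $p^2=1-m/(4w^3)$. Put
\begin{equation*}
q=16\left(z^2+\frac m{4w}\right)^2(z^2+w^2)\,\frac{dz^2}{z^2}
=\left(16z^4-8xz^2+\mbox{const}+\frac{m^2}{z^2}\right)dz^2 \; .
\end{equation*}
The zeros of odd order are $\pm iw$, which proves (i). In the variable $\tau=\sqrt{z^2+w^2}/w$ a primitive of $\sqrt q$ is
\begin{equation*}
G=m\left(\tau+\frac{\tau^3}{3(1-p^2)}-\artanh\tau\right) \; .
\end{equation*}
Its real part is single-valued and odd in $\tau$, so $U'=|\re G|$ is a well defined even function of $z$.
The zeros of $q$ correspond to $\tau=0,\pm p$. Hence $U'$ vanishes at all of them.
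The set $\{U'=0\}$ is a locally finite graph, in which a zero of order $k$ is a vertex of valence $k+2$.

The metric $|q|$ is complete on $\C^*$, and $U'$ is $1$-Lipschitz for it. On a component $D$ of $\{U'>0\}$ the form $2\partial U'$ is a square root of $q$
without zeros. By completeness, a local inverse of its primitive $\xi'=U'+iV'$ continues along all paths in the half-plane $\re\xi'>0$, and defines a covering of $D$.
Thus $D$ is a half-plane or a half-cylinder. In particular $D\cap\{U'>R\}$ is non-empty and connected for every $R$.

The expansions in (iii) follow from the second formula for $q$; the function $\zeta'$ has no constant term because $U'$ is even.
They show that for large $R$ the set $\{U'>R\}$ has seven components, one around $0$ and six near infinity. This proves (ii) and (iii).

Suppose that a face $D$ lies on both sides of an edge. Take a Jordan curve $C$ which crosses this edge at one point and otherwise lies in $D$.
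The part of the graph inside $C$ is finite and has only one free end, so it contains a cycle. The cycle encloses a bounded face different from $D$, which must be $D_*'$.
Hence $C$ surrounds $0$ and $D=D_j'$ for some $j$. The curve $-C$ surrounds $0$ too. Apart from one point it lies in $D_{j+3}'$, and so it is disjoint from $C$.
Then one of two congruent curves lies inside the other, which is absurd. This proves (iv).
\end{proof}
\end{lem}

The next lemma measures how badly a single-valued function approximates a square root, even if the sign can be chosen pointwise.

\begin{lem}\label{lem:fourier}
If $g$ is holomorphic in a disc $\Delta$ centered at $\varphi=0$, then, with respect to the Lebesgue measure,
\begin{equation*}
\int_\Delta\min_\pm\left|g(\varphi)\pm\sqrt\varphi\right|^2\;\geq\;\left(\frac12-\frac4{\pi^2}\right)\int_\Delta|\varphi| \; .
\end{equation*}
\begin{proof}
On the circle $\varphi=\rho e^{it}$, $0\leq t<2\pi$, the minimum is $|g-\sqrt\rho\,s(t)e^{it/2}|^2$, where $s$ is measurable with values $\pm1$.
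Expand $s=\sum_{j\in\Z+1/2}s_je^{ijt}$. We have $\sum|s_j|^2=1$ and $|s_{-j}|=|s_j|$. Moreover, for some real $\gamma$,
\begin{equation*}
|s_{1/2}|=\frac1{2\pi}\int_0^{2\pi}s(t)\cos\left(\tfrac t2-\gamma\right)dt\leq\frac2\pi \; .
\end{equation*}
The function $g$ has no negative frequencies. So the mean of the minimum over the circle is at least
$\rho\sum_{j\leq-3/2}|s_j|^2=\rho\,(\frac12-|s_{1/2}|^2)$. It remains to integrate over $\rho$.
\end{proof}
\end{lem}

\begin{thm}\label{thm:criterion}
Let $0<r\leq\frac12\min_j\ell_j$. Let $\mu$ be a deformation of $S(\ell)$ which vanishes at distance less than $r$ from the vertices, and suppose that
\begin{equation}\label{eq:threshold}
\E(\mu)<\left(\frac{3\pi}2-\frac{12}\pi\right)r^2 \; .
\end{equation}
Then $x(\ell,\mu)\in m^{2/3}\,T$.
\begin{proof}
It suffices to show that the hypotheses imply $x(\ell,\mu)\notin m^{2/3}\Gamma$. Indeed they also hold for $(\ell,t\mu)$ with $0\leq t\leq1$, and,
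with a suitable $r$, for the zero deformation of any of our surfaces. By Lemma \ref{lem:continuity}, $x(\ell,\mu)$ is then joined to $0$ by a path which avoids the boundary of $m^{2/3}T$.

Suppose therefore that $x=x(\ell,\mu)$ belongs to $m^{2/3}\Gamma$, and take $q$ and $U'$ from Lemma \ref{lem:boundary}. We identify $S$ with $\C^*$ by means of $z$.
Let $\Omega=\{\rho<|z|<1/\rho\}$ with $\rho$ small. Near infinity we write $\zeta=X+iY$ and $\zeta'=X'+iY'$.
Near $0$ we use the same letters for the real and imaginary parts of the natural coordinates $\xi$ and $\xi'$ of the two cylinders.

\textit{Step 1.} We claim that
\begin{equation}\label{eq:stokes}
\int_\Omega|dU\wedge dV'|\geq\oint_{\partial\Omega}X\,dY' \, , \qquad
\int_\Omega|dU'\wedge dV|\geq\oint_{\partial\Omega}X'\,dY \; .
\end{equation}
For $j\in\Z_6\cup\{*\}$ put $h_j=U$ on $D_j$ and $h_j=-U$ elsewhere. These functions are continuous and locally in $W^{1,2}$,
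a class preserved by quasiconformal maps. They satisfy $h_i+h_j\leq0$ for $i\neq j$. By Stokes' formula in the coordinate $\xi'$,
\begin{equation*}
\int_{\Omega\cap D_j'}dh_j\wedge dV'=\int_{\partial\Omega\cap D_j'}h_j\,dV'-\int_{\Omega\cap\partial D_j'}h_j\,|dV'| \; .
\end{equation*}
We sum over $j$. On the left $dh_j\wedge dV'=\pm\,dU\wedge dV'$ almost everywhere.
By Lemma \ref{lem:boundary}(iv) each edge contributes the integral of $-(h_i+h_j)|dV'|$ with $i\neq j$, which is non-negative.
On the outer circle $D_j'$ meets only $D_{j-1},D_j,D_{j+1}$. Hence $h_j=(-1)^jX$ and $dV'=(-1)^jdY'$ there.
On the inner circle $h_*=X$ and $dV'=dY'$. This proves the first inequality.
The second one is proven in the same way, with the two structures exchanged.

If we use the same structure twice the edge terms vanish, and we get
\begin{equation*}
\int_\Omega|dU\wedge dV|=\oint_{\partial\Omega}X\,dY \, , \qquad \int_\Omega|dU'\wedge dV'|=\oint_{\partial\Omega}X'\,dY' \; .
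\end{equation*}
Together with (\ref{eq:stokes}) this gives
\begin{multline}\label{eq:mixed}
\int_\Omega\Big(|dU\wedge dV|+|dU'\wedge dV'|-|dU\wedge dV'|-|dU'\wedge dV|\Big)\\
\leq\oint_{\partial\Omega}(X-X')\,d(Y-Y') \; .
\end{multline}
By (\ref{eq:xdef}) and Lemma \ref{lem:boundary}(iii), $\zeta-\zeta'$ is holomorphic at infinity and $\xi-\xi'$ is holomorphic at $0$.
So the right-hand side tends to $0$ with $\rho$.

\textit{Step 2.} For real functions $A,B$, defined locally up to sign and constants, consider the non-negative density
\begin{equation*}
[A,B]=|\nabla A|^2+|\nabla B|^2-2\,|\det(\nabla A,\nabla B)|
\end{equation*}
in the $z$-plane. Since $\xi'$ is holomorphic, $[U',V']=0$. On the other hand $[U,V]=4|\partial\xi/\partial\bar z|^2$, whose integral is $4\E(\mu)$.
The expression $[U,V']+[U',V]-[U,V]-[U',V']$ is twice the integrand on the left of (\ref{eq:mixed}). Letting $\rho\to0$ we obtain
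\begin{equation}\label{eq:key}
\int_{\C^*}\big([U,V']+[U',V]\big)\leq4\E(\mu) \; .
\end{equation}

\textit{Step 3.} The six discs of radius $r$ around the vertices of $S$ are disjoint, and each has flat area $\frac{3\pi}2r^2$.
By Lemma \ref{lem:boundary}(i), at least four of them contain no zero of odd order of $q$. Let $\Delta$ be one of these four.
Since $\mu=0$ on $\Delta$, the coordinate $\varphi$ is a conformal function of $z$ there.
We have $d\xi=\pm\sqrt\varphi\,d\varphi$ and $d\xi'=\pm g(\varphi)\,d\varphi$ with $g$ holomorphic in $\Delta$. In this coordinate
\begin{equation*}
[U,V']=[U',V]=|g|^2+|\varphi|-2\left|\re\big(\bar g\sqrt\varphi\big)\right|=\min_\pm\left|g\pm\sqrt\varphi\right|^2 \; .
\end{equation*}
Now (\ref{eq:key}) and Lemma \ref{lem:fourier} give
\begin{equation*}
4\E(\mu)\geq4\cdot2\cdot\left(\frac12-\frac4{\pi^2}\right)\frac{3\pi}2\,r^2 \; ,
\end{equation*}
which contradicts (\ref{eq:threshold}).
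\end{proof}
\end{thm}

\section{Gluing Airy Functions}
\subsection{The Airy covering}
We use standard properties of the Airy functions, all of which are in \cite[Chapter 9]{DLMF}. The ratio
\begin{equation*}
A(\varphi)=-\frac{\omega^{-1}\Ai(\omega^{-1}\varphi)}{\Ai(\varphi)}=\frac12\left(1+i\,\frac{\Bi(\varphi)}{\Ai(\varphi)}\right)
\end{equation*}
is meromorphic and locally univalent. It tends to $\infty,0,1$ in the open sectors of opening $2\pi/3$ around the directions $1,\omega,\omega^{-1}$ respectively.

The variable $\xi=\frac23\varphi^{3/2}$ maps the sector $0\leq\arg\varphi\leq2\pi/3$ onto the closed upper half-plane.
In this sector $A$ has neither zeros nor poles. By the asymptotic expansion of $\Ai$,
\begin{equation}\label{eq:airy}
A=i\exp\big(2\xi+2\eta(\xi)\big) \, , \qquad \eta(\xi)=\frac\kappa\xi+O(\xi^{-2}) \, , \qquad \kappa=\frac5{72} \; .
\end{equation}
The function $\eta$ is holomorphic in the upper half-plane and continuous on its closure. The estimate is uniform there, and so is $\eta'(\xi)=O(\xi^{-2})$ as $\xi\to\infty$.

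\begin{lem}\label{lem:cauchy}
There is an even positive measure $\nu$ on $\R$, of total mass $\kappa$, such that
\begin{equation}\label{eq:cauchy}
\eta(\xi)=\int_\R\frac{d\nu(\tau)}{\xi-\tau} \, , \qquad \im\xi>0 \; .
\end{equation}
\begin{proof}
For $\varphi\geq0$ the ratio $\Bi/\Ai$ is positive, so $0<\arg A<\pi/2$. Hence $\im\eta<0$ for $\xi\geq0$.
The identity $A(\omega\bar\varphi)=1/\overline{A(\varphi)}$ gives $\eta(-\bar\xi)=-\overline{\eta(\xi)}$. So $\im\eta$ is even and negative on $\R$, and it is integrable by (\ref{eq:airy}).
Put $d\nu=-\frac1\pi\im\eta(\tau)\,d\tau$. By Poisson's formula the two sides of (\ref{eq:cauchy}) have the same imaginary part, and both vanish at $i\infty$.
The total mass is $\lim_{y\to+\infty}iy\,\eta(iy)=\kappa$.
\end{proof}
\end{lem}
We extend $\eta$ to the lower half-plane by (\ref{eq:cauchy}), so that $\eta(-\xi)=-\eta(\xi)$.

\subsection{The model map}
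From now on $n\geq1$, and $k_0,k_1,k_2$ are non-negative integers with sum $n-1$. We put
\begin{equation*}
m=n+\tfrac12 \, , \qquad \ell_j=\pi\left(k_j+\tfrac12\right) \; ,
\end{equation*}
so that $\ell_0+\ell_1+\ell_2=\pi m$. We construct a map $F$ from $S=S(\ell)$ to the Riemann sphere.

Give the value $\infty$ to the faces $D_j$ with $j$ even, the value $0$ to those with $j$ odd, and the value $1$ to $D_*$.
At each vertex $v$ the three faces carry the three values. Let $A_v$ be the M\"obius transform of $A(\varphi)$ which tends, in the sector of each face, to the value of that face.
It does not depend on the choice of the coordinate $\varphi$, because $A(\omega\varphi)$ is a M\"obius transform of $A(\varphi)$.

Consider an edge issuing from $v$, and the flat coordinate $\xi$ which vanishes at $v$ and maps the edge into the positive imaginary axis.
Let $M$ be the M\"obius map which sends the value of the face on the right to $\infty$, the value of the face on the left to $0$, and the third value to $1$. By (\ref{eq:airy}),
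\begin{equation}\label{eq:edge}
M\circ A_v=i\exp\big(2\xi+2\eta(\xi)\big) \; .
\end{equation}

The surface $S$ is the union of six half-planes and six strips. The half-plane $\Pi_v$ consists of the two quadrants over the ray from $v$.
The strip $\Sigma_j$ consists of the two half-strips over the side $s_j$. On $\Pi_v$ we put $F=A_v$.

On $\Sigma_j$ we use the coordinate $\xi=t+iy$, $0\leq y\leq\ell_j$, with $t>0$ in $D_j$. For brevity we write $l=\ell_j$.
Let $v$ and $\tilde v$ be the vertices $\xi=0$ and $\xi=il$. The map $M$ of this edge, seen from $v$, is
\begin{equation*}
M_j(w)=1-w \quad (j \mbox{ even}) \, , \qquad M_j(w)=1-1/w \quad (j \mbox{ odd}) \; .
\end{equation*}
Seen from $\tilde v$, the coordinate is $il-\xi$ and the map is $1/M_j$. Since $\eta$ is odd and $e^{-2il}=-1$, formula (\ref{eq:edge}) gives
\begin{equation*}
M_j\circ A_v=i\exp\big(2\xi+2\eta(\xi)\big) \, , \qquad M_j\circ A_{\tilde v}=i\exp\big(2\xi+2\eta(\xi-il)\big) \; .
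\end{equation*}
Let $\chi(y)$ be equal to $1$ for $y\leq l/3$, equal to $0$ for $y\geq2l/3$, and linear in between. We define $F$ on $\Sigma_j$ by
\begin{equation}\label{eq:model}
M_j\circ F=ie^{2H} \, , \qquad H=\xi+\chi\,\eta(\xi)+(1-\chi)\,\eta(\xi-il) \; .
\end{equation}
Then $F$ is continuous on $S$ and $F\circ\sigma=1/F$. Outside the middle thirds of the strips it coincides with the functions $A_v$.
In particular it is holomorphic at distance less than $\pi/6$ from the vertices.

\begin{lem}\label{lem:distortion}
The map $F$ is a quasiregular local homeomorphism. Its Beltrami coefficient satisfies
\begin{equation*}
\int_S\frac{|\mu_F|^2}{1-|\mu_F|^2}\,dA<0.15 \; .
\end{equation*}
\begin{proof}
In the middle third of $\Sigma_j$ we have $H_t=1+E$ and $H_y=i(1+E+N)$, where
\begin{equation*}
E=\chi\,\eta'(\xi)+(1-\chi)\,\eta'(\xi-il) \, , \qquad N=3\int_\R\frac{d\nu(\tau)}{(\xi-\tau)(\xi-\tau-il)} \; .
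\end{equation*}
So $\partial H/\partial\bar\xi=-N/2$, and the Jacobian of $H$ is
\begin{equation*}
J=|1+E|^2+\re\big(N(1+\bar E)\big) \; .
\end{equation*}

Both $y$ and $l-y$ are at least $l/3\geq\pi/6$. For real $s$ and $y\neq0$ one has $|s+iy|^{-2}\leq y^{-2}$ and $\re\,(s+iy)^{-2}\leq1/(8y^2)$. Hence, by Lemma \ref{lem:cauchy},
\begin{equation*}
|E|\leq\frac{36\kappa}{\pi^2}<0.26 \, , \qquad \re E\geq-\frac{36\kappa}{8\pi^2}>-0.033 \; .
\end{equation*}
With $s=t-\tau$, the denominator in $N$ equals $s^2+y(l-y)+is(2y-l)$.
Its real part is at least $s^2+2l^2/9$. Its imaginary part has modulus at most $|s|\,l/3$, which is smaller.
Thus $N$ and $1+E$ both have argument less than $\pi/4$ in modulus, and
\begin{equation*}
J\geq|1+E|^2>0.9 \; .
\end{equation*}
The derivatives of $H$ are bounded in the middle third, so $F$ is quasiregular. It is locally injective also on the lines $y=l/3$ and $y=2l/3$,
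because the two one-sided differentials have positive determinant and agree on the tangent direction.

By Minkowski's inequality,
\begin{equation*}
\int_\R|N|^2\,dt\leq9\kappa^2\int_\R\frac{ds}{(s^2+2l^2/9)^2}=\frac{243\,\pi\kappa^2}{4\sqrt2\;l^3} \; .
\end{equation*}
Since $|\mu_F|^2/(1-|\mu_F|^2)=|N|^2/(4J)$ and $l\geq\pi/2$, each of the six strips contributes at most
\begin{equation*}
\frac1{3.6}\cdot\frac l3\cdot\frac{243\,\pi\kappa^2}{4\sqrt2\;l^3}\leq\frac{81\kappa^2}{3.6\sqrt2\,\pi}=0.0244\ldots<\frac{0.15}6 \; . \qedhere
\end{equation*}
\end{proof}
\end{lem}

The support of $\mu_F$ is not compact. We correct this by a small change at the two ends.

\begin{lem}\label{lem:ends}
There is a homeomorphism $\Psi$ of $S$, which commutes with $\sigma$ and moves points by a bounded distance, such that $\tilde F=F\circ\Psi^{-1}$ is quasiregular and has the following properties.
\begin{itemize}
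\item[(i)] Its Beltrami coefficient $\mu$ is a deformation of $S$. It vanishes at distance less than $\pi/6$ from the vertices, and $\E(\mu)<0.2$.
\item[(ii)] For some non-zero constants $C,C_*$ we have $\tilde F=Ce^{2\zeta}$ near the outer end, and $(\tilde F-1)/(\tilde F+1)=C_*e^{-2\xi}$ near the end of the cylinder.
Here $\xi$ is the natural coordinate of $D_*$.
\end{itemize}
\begin{proof}
By (\ref{eq:airy}), (\ref{eq:edge}) and (\ref{eq:model}), on each half-plane $\Pi_v$ and on each half-strip $\Sigma_j\cap D_j$ we have, for large $\zeta$,
\begin{equation*}
F=Ce^{2\zeta+\e} \, , \qquad \e=O(|\zeta|^{-1}) \, , \qquad |\nabla\e|=O(|\zeta|^{-2}) \; .
\end{equation*}
Adjacent pieces share a half-line and $F$ is continuous, so $C$ is the same for all twelve pieces.
The function $e^{-2\xi}$ is single-valued on $D_*$, because $2m$ is an integer. In the same way we find, far in the cylinder,
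\begin{equation*}
\frac{F-1}{F+1}=C_*e^{-2\xi+\e_*} \, , \qquad \e_*=O(U^{-1}) \, , \qquad |\nabla\e_*|=O(U^{-2}) \; .
\end{equation*}
The relation $F\circ\sigma=1/F$ implies $\e\circ\sigma=-\e$ and $\e_*\circ\sigma=\e_*$.

Fix a smooth function $\beta$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and a large number $R$. Define $\Psi$ at the two ends by
\begin{equation*}
\zeta\mapsto\zeta+\tfrac12\beta(|\zeta|/R)\,\e \, , \qquad \xi\mapsto\xi-\tfrac12\beta(U/R)\,\e_* \; ,
\end{equation*}
and let it be the identity elsewhere. Its differential is within $O(R^{-2})$ of the identity, so $\Psi$ is a bi-Lipschitz homeomorphism, and (ii) holds.
In the two transition regions, whose area is $O(R^2)$, we have $\mu=O(R^{-2})$. Beyond them $\mu=0$, and on the remaining part of $S$ we have $\mu=\mu_F$.
So (i) follows from Lemma \ref{lem:distortion} if $R$ is large.
\end{proof}
\end{lem}

\section{Roots of the Yablonskii--Vorob'ev Polynomials}
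\begin{thm}\label{thm:main}
Let $n\geq1$.
\begin{itemize}
\item[(i)] All roots of $Q_n$ lie in the open triangle $(n+\frac12)^{2/3}\,T$.
\item[(ii)] The indices of Definition \ref{def:indices} give a bijection between the roots of $Q_n$ and the triples of non-negative integers with sum $n-1$.
Moreover $k_j(\omega x)=k_{j+2}(x)$ and $k_j(\bar x)=k_{-j}(x)$.
\end{itemize}
\begin{proof}
Fix a triple $k=(k_0,k_1,k_2)$ with sum $n-1$. Let $\ell$, $\tilde F$ and $\mu$ be as in the previous section, and put $x_k=x(\ell,\mu)$.
For $r=\pi/6$ the right-hand side of (\ref{eq:threshold}) is
\begin{equation*}
\frac{\pi^3}{24}-\frac\pi3=0.2447\ldots>\E(\mu) \; .
\end{equation*}
By Theorem \ref{thm:criterion}, $x_k\in(n+\frac12)^{2/3}\,T$. We show that $x_k$ is a root of $Q_n$ and that its indices are $k$.

\textit{The point $x_k$ is a root.} The function $f=\tilde F\circ z^{-1}$ is meromorphic and locally univalent in $\C^*$, and $f(-z)=1/f(z)$.
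By Lemma \ref{lem:ends}(ii) it extends to the origin, where it takes the value $1$ with multiplicity $2m=2n+1$.
Let $\theta$ correspond to $x=x_k$. By the same lemma and (\ref{eq:xdef}), $fe^{-2\theta}$ has a finite non-zero limit at infinity, so it is rational. Therefore
\begin{equation*}
f(z)=\frac{P(z)}{P(-z)}\,e^{2\theta(z)} \; ,
\end{equation*}
where $P(z)$ and $P(-z)$ are coprime polynomials. The zeros of the Wronskian (\ref{eq:wronskian}) are then the critical points of $f$, counted with multiplicity.
So $W=cz^{2n}$ and $\deg P=n-1$. Since (\ref{eq:pade}) holds, Lemma \ref{lem:pade} shows that $Q_n(x_k)=0$ and $f=f_{x_k}$.

\textit{Its indices are $k$.} Consider the function $H$ of (\ref{eq:model}) on the strip $\Sigma_j$. It is a local homeomorphism in the interior, and $H-\xi$ is bounded.
By Lemma \ref{lem:cauchy}, $\im H\leq0$ on the lower boundary and $\im H\geq\ell_j$ on the upper one.
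Hence $H$ is a proper covering over the strip $0<\im H<\ell_j$, and has a continuous inverse branch there. We use this branch to lift horizontal lines.
\begin{itemize}
\item Let $j$ be even. On each of the $k_j+1$ lines $\im H=\frac\pi4+\pi a$, $0\leq a\leq k_j$, we have $F=1+e^{2\re H}$.
They give lifts of $[1,+\infty)$ which go from the end of the cylinder to the outer end, through $\Sigma_j\cap D_j$.
\item Let $j$ be odd. On each of the $k_j$ half-lines $\im H=\frac{3\pi}4+\pi a$, $\re H<0$, $0\leq a<k_j$, we have $F=1/(1-e^{2\re H})$.
They give lifts of $[1,+\infty)$ which go from the end of the cylinder to a pole of $F$.
\end{itemize}
We have found $(n+2)+(n-1)=2n+1$ distinct lifts, so there are no others.
The map $z\circ\Psi$ sends them to the lifts of Definition \ref{def:indices}. Since $\Psi$ moves points by a bounded distance,
the images of those which leave through $\Sigma_j\cap D_j$ have the asymptotic direction $-e^{i\pi j/3}$. Thus $k_j(x_k)=k_j$.

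It follows that the roots $x_k$ are pairwise distinct. Their number is $n(n+1)/2$, which is the degree of $Q_n$. So they are all the roots.
This proves (i) and the first part of (ii). The symmetries follow from Lemma \ref{lem:pade}, which gives
$f_{\omega x}(z)=f_x(\omega z)$ and $f_{\bar x}(z)=\overline{f_x(\bar z)}$.
\end{proof}
\end{thm}

\begin{cor*}
For every $n\geq1$, all poles of the rational solution $u_n$ of P-II lie in $(n+\frac12)^{2/3}\,T$.
In particular their modulus is less than $3\cdot2^{-1/3}(n+\frac12)^{2/3}$.
\begin{proof}
The poles are roots of $Q_n$ or of $Q_{n-1}$. Apply Theorem \ref{thm:main} and Lemma \ref{lem:triangle}.
\end{proof}
\end{cor*}

\begin{rem*}
Theorem \ref{thm:main}(ii) contains two known facts. The roots of $Q_n$ are simple \cite{FOU}.
The real roots are those with $k_1=k_2$, so there are $\lfloor(n+1)/2\rfloor$ of them \cite{Ro}.
\end{rem*}

\end{document}
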